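# KdV shock-like waves of finite action: one invariant solution and a common Gurevich–Pitaevskii first term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kudashev conjectured that KdV solutions with the behavior $u^{2n+1}\approx tu-x$ are invariant under a combination of the Galilean symmetry and a higher symmetry. We settle this for every $n\ge1$ in the class of solutions of finite action. These solutions correspond one-to-one to the functions of the Bergman space. The symmetry acts by translation, and the action is the squared norm. Exactly one solution is invariant, but all of them satisfy the invariance equation to leading order at large times and have the same single-phase Gurevich–Pitaevskii first term. The Burgers equation serves as an illustration.

## 1 Introduction

### 1.1 History of the problem [1–12]

Let $n\ge1$ and $m=2n$. The shock-like wave problem concerns real solutions of
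$$u_t+uu_x+u_{xxx}=0,\qquad u^{m+1}\approx tu-x\quad(|x|\to\infty).\tag{1}$$
For $n=1$, Gurevich and Pitaevskii (G-P) [1] proposed a large-time description. An "external" root of $u^3=tu-x$ is joined to an "inner" cnoidal wave, modulated according to Whitham's equations [2]. The modulation equations were solved by the hodograph method [3–6]. Suleimanov [7] linked this wave to a stationary symmetry equation.

Put $D=d/dx$ and $J=D^3+\frac23uD+\frac13u_x$. Define homogeneous differential polynomials by $P_{-1}=3$ and $DP_{k+1}=JP_k$, so that $P_0=u$. KdV has the symmetry
$$u_\tau=DE[u],\qquad E[u]=x-tu+\gamma_mP_m,\qquad \gamma_m=\prod_{k=1}^m\frac{3(k+1)}{2k+1}.\tag{2}$$
Kudashev [8] conjectured that solutions of (1) are invariant under (2). Assuming the G-P form of the first term, he showed that the hodograph solution satisfies the averaged invariance equation.

The equation $E[u]=0$ belongs to the first Painlevé hierarchy. A real pole-free solution was constructed by Claeys and Vanlessen [9] for $n=1$, and by Claeys [10] for all $n$. It governs wave breaking at small dispersion [10,12]. For $n=1$ its large-time asymptotics were proved in [11]; for $n>1$ they are left open in [10]. All these results concern one solution, which is invariant by construction.

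### 1.2 The problem in question

We study the other solutions of (1) as well. Let $u_*(x,t)$ be smooth and equal to the real root of $x=tu-u^{m+1}$ for large $|x|$, locally uniformly in $t$. Put $\Lambda=(1+x^2)^{1/(2m+2)}$, and let $X$ be the real Hilbert space with norm
$$\|v\|^2=\sum_{j=0}^m\int\Lambda^{m-j}|v^{(j)}|^2dx .$$
A distributional solution of KdV has *finite action* if $u-u_*\in C(\mathbb R_t;X)$.

Give $u$ the weight $1$ and $D$ the weight $\frac12$. Then $P_k$ is the variational derivative of a density $h_k$ of weight $k+2$. We may choose $h:=\gamma_mh_m$ equal to $\frac12\gamma_m(u^{(m)})^2$ plus monomials of degree at least three in $u,\dots,u^{(m-1)}$. For constants, $h(c)=c^{m+2}/(m+2)$. Put
$$\ell_{x,t}(u)=h(u)-\tfrac12tu^2+xu,\qquad S[u]=\int\big(\ell_{x,t}(u)-\ell_{x,t}(u_*)\big)dx .$$
The action $S$ is first defined for $u-u_*\in C_c^\infty$. Its variational derivative is $E[u]$.

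Let $G(x,y;\lambda)$ be the Green function of $L=-D^2-u/6$, and let $G=G(x,\lambda)$ be its diagonal. With $z=-4\lambda$,
$$JG=zG',\qquad (z-\tfrac23u)G^2+G'^2-2GG''=1.\tag{3}$$
We measure the failure of invariance by
$$M[u](\lambda)=-\int E[u]\,G'(x,\lambda)\,dx,\qquad \operatorname{Im}\lambda>0 .\tag{4}$$
Let $\mathcal B$ be the Bergman space of holomorphic functions on the upper half-plane that are square integrable for area measure $dA$.

We prove that $M$ is conserved, that it maps the solutions of finite action bijectively onto $\mathcal B$, and that
$$S[u]-\min S=\frac{12}{\pi}\iint_{\operatorname{Im}\lambda>0}|M[u](\lambda)|^2\,dA .\tag{5}$$
From this we derive the G-P first term for every such solution and every $n$. The full statement is in Section 3.5. We do not determine the phase of the oscillations. For the invariant solution with $n=1$, [11] is sharper in this respect.

Several ideas are borrowed.

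- Identity (5) is modelled on the strong Szegő theorem [13] and on sum rules [14]. Related spectral transforms on a linear background appear in [15].
- We use the diagonal Green function as in [16].
- The inequalities in Section 2 are those of the Lax–Levermore and $g$-function methods [17].
- Characterizations of KdV waves as minimizers appear in [18].
- Lemma 5 follows the usual Borg–Marchenko pattern; compare [19].

Below, $C$ and $\delta$ denote positive constants, and weak continuity is sequential.

## 2 External and single-phase inner solutions

In this section we freeze $(x,t)=(\xi,\eta)$ and write $\ell=\ell_{\xi,\eta}$. Spectra are read in the variable $z$.

### 2.1 A trace formula

Let $Y(z)$ be monic of degree 1 or 3 with simple real zeros, and put $\Sigma=\{z\in\mathbb R:Y\le0\}$. Let $Z$ be a real polynomial. Consider $f=Z\sqrt Y$ in the closed upper half-plane, with $\sqrt Y>0$ near $+\infty$. We call $f$ *admissible* for $(\xi,\eta)$ if, for some $\alpha$,
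$$f=\gamma_mz^{m+1/2}-\eta z^{1/2}+\tfrac13\xi z^{-1/2}+\tfrac19\alpha z^{-3/2}+\dots,\tag{6}$$
and the following sign conditions hold:

- $-if\ge0$ on $\Sigma$;
- $g(z)=\operatorname{Re}\int_{\max\Sigma}^zf$ vanishes on $\Sigma$ and is positive on $\mathbb R\setminus\Sigma$.

Let $b_i=\frac23r_i$ be the zeros of $Y$ in increasing order. In degree 1 put $\varphi\equiv r_1$. In degree 3 put
$$\varphi(y)=r_1+r_2-r_3+2(r_3-r_1)\operatorname{dn}^2\!\Big(\sqrt{\tfrac{r_3-r_1}6}\,y\ \Big|\ \tfrac{r_2-r_1}{r_3-r_1}\Big).\tag{7}$$
In both cases the potential $u=\varphi$ has spectrum $\Sigma$.

For a smooth periodic potential $u=p$, let $w(z)$ be the Floquet exponent, $\nu$ the density of states, and $\langle\cdot\rangle$ the mean value. We use the following classical facts [20]. We have $\operatorname{Re}w\ge0$, with equality exactly on the spectrum, and $w'=\frac14\langle G\rangle=\int d\nu(s)/(z-s)$. Uniformly in the closed upper half-plane,
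$$w\sim\tfrac12z^{1/2}-\tfrac1{18}\sum_{k\ge-1}\langle h_k(p)\rangle z^{-k-3/2},\qquad h_{-1}=3p .$$

**Proposition 1.** *If $f$ is admissible and $p$ is smooth and periodic, then*
$$\langle\ell(p)\rangle-\alpha=\frac{18}\pi\int_\Sigma|f|\operatorname{Re}w\,dz+18\int g\,d\nu\ \ge0 .\tag{8}$$

*Proof.* The product $fw$ expands in integer powers of $z$ with real coefficients. The coefficient of $z^{-1}$ is $(\alpha-\langle\ell\rangle)/18$. Integrating over a large half-disc gives $\operatorname{Im}\int_{\mathbb R}fw\,dz=\pi(\langle\ell\rangle-\alpha)/18$.

On $\Sigma$ we have $\operatorname{Im}(fw)=|f|\operatorname{Re}w$. Elsewhere $\operatorname{Im}(fw)=g'\operatorname{Im}w$, and we integrate by parts using $d\operatorname{Im}w=-\pi\,d\nu$. ∎

Thus $\alpha=\langle\ell(\varphi)\rangle$ is the least mean value of $\ell$. If two functions are admissible for the same $(\xi,\eta)$, apply (8) to each with the other's $\varphi$. This shows that their sets $\Sigma$ coincide. Hence $\varphi=\varphi_{\xi,\eta}$ is well defined.

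Dilation of $z$ replaces $(\xi,\eta)$ by $(\theta^{m+1}\xi,\theta^m\eta)$, $\theta>0$, and preserves admissibility.

### 2.2 "External" solution

The polynomial part of $\gamma_mz^m(1-b/z)^{-1/2}$ is
$$\Pi(z,b)=(m+1)\big(\tfrac32\big)^m\int_0^1\big(s^2b+(1-s^2)z\big)^mds,\tag{9}$$
as one checks with beta integrals. Since $m$ is even, $\Pi$ is positive definite.

For $Y=z-b$ and $b=\frac23c$, condition (6) says
$$f=(\Pi(z,b)-\eta)\sqrt{z-b},\qquad \xi=\eta c-c^{m+1}.$$
The sign conditions become
$$\Pi(z,b)\ge\eta\ \ (z\le b),\qquad \int_b^z(\Pi(s,b)-\eta)\sqrt{s-b}\,ds>0\ \ (z>b).\tag{10}$$
They always hold if $\eta\le0$. Let $\eta=1$; then they fail for $c=0$.

- If $c>0$, then $\Pi$ increases for $z\ge b$, so the first condition implies the second. By homogeneity it holds exactly when $c\ge c_+$, for some $c_+>0$.
- If $c<0$, then $\Pi$ decreases for $z\le b$, so the second condition implies the first. It holds exactly when $c<c_-$, for some $c_-<0$.

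On both ranges $(m+1)c^m=\Pi(b,b)\ge1$, so $\xi$ decreases with $c$. Put
$$\xi^-=c_+-c_+^{m+1},\qquad \xi^+=c_--c_-^{m+1}.$$
The external solution is therefore admissible when $\eta\le0$, when $\xi\le\xi^-\eta^{1+1/m}$, and when $\xi>\xi^+\eta^{1+1/m}$.

### 2.3 "Inner" solution

In degree 3, condition (6) and the gap condition $\int_{b_1}^{b_2}f\,dz=0$ are Krichever's form [4] of the hodograph equations used in [8].

**Proposition 2.** *We have $\xi^-<\xi^+$. An admissible function of degree 3 exists whenever $\eta>0$ and $\xi^-<\xi\eta^{-1-1/m}<\xi^+$.*

*Proof.* Let $Z$ be the polynomial part of $\gamma_mz^{m-1}\prod_i(1-b_i/z)^{-1/2}$. Then (6) holds with some $\xi,\eta$ depending continuously on the $b_i$.

The product is the average of $(1-b/z)^{-3/2}$, where $b=\sum b_i\omega_i^2$ and $\omega$ is uniform on the unit sphere of $\mathbb R^3$. This is a standard Dirichlet average; compare [6]. Hence $Z$ is the average of $2\partial_b\Pi(z,b)$. By (9), $Z$ is strictly increasing in $z$. It also increases strictly, from $-\infty$ to $\infty$, under a common shift of $z$ and all the $b_i$.

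Take $b_2=b_1+\sigma$ and $b_3=b_1+1$, with $0\le\sigma\le1$. The gap condition reads
$$\int_0^1Z(b_1+\sigma s)\sqrt{s(1-s)(1-\sigma s)}\,ds=0 .$$
It determines $b_1$ uniquely and continuously in $\sigma$. For $0<\sigma<1$ it places the only real zero of $Z$ in $(b_1,b_2)$, which gives both sign conditions. Also $\eta>0$, since otherwise an admissible function of degree 1 would exist too.

At $\sigma=0$ we have $\Pi(z,b_3)-\eta=Z(z)(z-b_1)\ge0$, with a zero at $b_1<b_3$. So $b_3>0$, $\eta>0$, and the first condition in (10) is borderline.

At $\sigma=1$ we have $\Pi(z,b_1)-\eta=Z(z)(z-b_3)$, with two zeros above $b_1$. So $b_1<0$ and $\eta>0$. The integral in (10) is nonnegative and vanishes at $z=b_3$, so the second condition is borderline.

Thus $\xi\eta^{-1-1/m}$ runs continuously from $\xi^-$ to $\xi^+$. For $0<\sigma<1$ it avoids both external ranges, which forces $\xi^-<\xi^+$. ∎

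### 2.4 Ground states

A *ground state* is a function $p$, bounded together with all its derivatives, such that $\int(\ell(p+\phi)-\ell(p))\,dy\ge0$ for all compactly supported $\phi\in H^m$.

**Theorem 1.** *If $(\xi,\eta)$ has an admissible function, then every ground state is a translate of $\varphi_{\xi,\eta}$.*

*Proof. Step 1.* A ground state solves $\xi-\eta p+\gamma_mP_m=0$. Therefore
$$B=\tfrac13\gamma_m\sum_{k=-1}^{m-1}P_kz^{m-1-k}-\eta$$
solves $JB=zB'$. For nonreal $z$, the bounded solutions of this equation are the multiples of $G$. So $B=F(z)G$, and $F^2$ is a real polynomial by (3).

*Step 2.* Cut $p$ off near $\pm T$ and extend it with period $2T$. Comparing $p$ with $\varphi$ on $[-T,T]$ shows that (8) is $O(1/T)$ for this periodic potential.

Along a subsequence $T\to\infty$, the Floquet exponents converge in the upper half-plane to a function $w$ with $4w'=B_0/F$. Here $B_0$, the limit of the means of $B$, is a nonzero real polynomial. By (8), $\operatorname{Re}w=0$ almost everywhere on $\Sigma$, and the limiting density of states vanishes off $\Sigma$. Thus $F$ is imaginary on $\Sigma$ and real elsewhere on $\mathbb R$. By reflection, $F/\sqrt Y$ is a real polynomial, so $G\sqrt Y$ is rational in $z$.

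The function $G$ is holomorphic off the real axis and is a Herglotz function of $\lambda$. It is imaginary inside $\Sigma$, where a pole would need a real residue. At the ends of $\Sigma$ it cannot grow like $|z-b_i|^{-3/2}$. So the only poles of $G\sqrt Y$ are finitely many eigenvalues outside $\Sigma$.

*Step 3.* Suppose there are no such eigenvalues. In degree 1, $G=1/\sqrt Y$ and $p=r_1$. In degree 3, $G=(z-\mu(y))/\sqrt Y$, and (3) gives
$$\tfrac23p=b_1+b_2+b_3-2\mu,\qquad\mu'^2=Y(\mu),\qquad2\mu''=Y'(\mu).$$
Hence $p$ is a translate of (7).

In general, the residues are squared eigenfunctions and decay as $|y|\to\infty$. The same calculation then shows that every limit of translates of $p$ at $\pm\infty$ is a translate of $\varphi$.

*Step 4.* Choose $a_j\to-\infty$ and $a_j'\to+\infty$ so that $p(a_j+\cdot)$ and $p(a_j'+\cdot)$ tend to $\varphi$ locally with all derivatives. Put $T_j=a'_j-a_j$. Choose $\kappa_j=1+O(1/T_j)$ so that $\varphi(\kappa_jy)$ has period $T_j$.

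The mean of $\ell(\varphi(\kappa y))$ is minimal at $\kappa=1$, so it equals $\alpha+O(T_j^{-2})$ at $\kappa_j$. Comparison with this function gives $\int_{a_j}^{a_j'}(\ell(p)-\alpha)\le o(1)$.

Change $p$ by $o(1)$ near the endpoints to make it $T_j$-periodic. Then (8) gives $T_j\int g\,d\nu_j\to0$. However, $T_j\nu_j$ dominates the integral over $y\in[0,1]$ of the spectral measure of $G_j(y,\cdot)$, and $G_j\to G$. An eigenvalue outside $\Sigma$ would therefore keep $T_j\int g\,d\nu_j$ away from zero. So there are none, and Step 3 applies. ∎

## 3 Solutions of finite action

In Sections 3.1–3.3 the time is fixed, and all estimates are locally uniform in it. We write $v=u-u_*$. Note that $u_*^{(j)}=O(\Lambda|x|^{-j})$ and $E[u_*]=O(\Lambda^mx^{-2})$ at infinity, so $E[u_*]\in X^*$. Sobolev's inequality on intervals of length $\Lambda^{-1/2}$ gives
$$|v^{(j)}|\le C\|v\|\,\Lambda^{1+j/2-(2m+3)/4},\qquad j<m.\tag{11}$$

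### 3.1 Coercivity

Put $H[v]=\int h(v)$ and $F_c[v]=\int\big(h(c+v)-h(c)-c^{m+1}v\big)$. Define
$$e_0(v)=\sum_{j\le m}|v^{(j)}|^{\frac{2m+4}{j+2}},\qquad e_c(v)=e_0(v)+\sum_{j\le m}|c|^{m-j}|v^{(j)}|^2 .$$
Give $c$ the weight 1. A monomial of weight $m+2$ in $c,v,\dots,v^{(m)}$ that is at least quadratic in $v$ is bounded by $Ce_c(v)$. To see this, compare $|c|$ with $\max_j|v^{(j)}|^{2/(j+2)}$. The Gagliardo–Nirenberg inequalities give
$$\int e_0(v)\le C\int\big((v^{(m)})^2+v^{m+2}\big),\qquad H[v]\ge\delta\int(v^{(m)})^2-C\int v^{m+2}.\tag{12}$$

**Lemma 1.** *For all real $c$ and all compactly supported $v\in H^m$, we have $F_c[v]\ge\delta\int e_c(v)$.*

*Proof. Step 1.* By (9), conditions (10) hold with $\eta=\delta c^m$ if $\delta$ is small. Let $v$ be supported in an interval $I$. Apply (8) to the periodic extension of $c+v$ from $I$. Then apply it to the extension of $v$, and average over $\pm c$. This gives
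$$F_c[v]\ge\delta c^m\int v^2,\qquad H[v]\ge\delta c^m\int v^2-c^{m+2}|I| .\tag{13}$$
In particular $H\ge0$.

*Step 2: the cost of a cut.* Let $H_\epsilon=H-\epsilon\int v^{m+2}$ with $0\le\epsilon\le1$. Fix $\omega$ supported in $[-1,1]$ and smooth inside, with $0<\omega\le1$ there. Require $\omega=1$ near $0$, and $\omega=(1-|x|)^A$ near $\pm1$ with $A$ large. We claim that
$$\int_{-1}^1v^2\le1\quad\Longrightarrow\quad H_\epsilon[(1-\omega)v]\le H_\epsilon[v]+C.$$

The top term of the difference of densities is at most $-\frac12\gamma_m\omega(v^{(m)})^2$. Consider a dyadic interval on which $1-|x|\approx r$. Every other term is bounded there by $Cr^{A-m}\prod_{l=1}^d|v^{(j_l)}|$, with $\sum j_l+d/2-1<2m$. By interpolation its integral is at most
$$Cr^{A-C_0}\big(1+\|v^{(m)}\|_{L^2}\big)^\theta,$$
where the norm is taken on that interval, $\theta<2$, and $C_0$ depends only on $m$. Young's inequality absorbs this into the top term, up to a remainder that is summable over the intervals when $A$ is large. This proves the claim.

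By scaling, a cut on an interval of length $2K$ with $\int v^2\le K^{-3}$ costs at most $CK^{-2m-3}$.

*Step 3: the case $c=0$.* By scaling and translation assume $\|v\|_\infty=|v(0)|=1$. Among the intervals $[2Kj,2K(j+1)]$, cut on the first one on each side of $0$ for which $\int v^2\le K^{-3}$.

This leaves a middle piece $v_0$ and a remainder $v_1$ with disjoint supports. We have $|v_0(0)|=1$, and $v_0$ is supported in an interval of length at most $2K+2K^4\int v_0^2$. Take $c$ to be a small multiple of $K^{-2}$ in (13). This gives
$$H[v_0]\ge\delta K^{-2m}\int v_0^2-CK^{-2m-3}.$$
Combining this with (12) and $|v_0|\le1$, we get
$$H[v_0]\ge\delta K^{-2m}\|v_0\|_{H^m}^2-CK^{-2m-3}.$$
Since $\|v_0\|_{H^m}\ge\delta$, we can fix $K$ large and then $\epsilon>0$ small so that $H_\epsilon[v_0]$ exceeds the cost of both cuts by a fixed amount. Undoing the scaling,
$$H_\epsilon[v_1]\le H_\epsilon[v],\qquad H[v_1]\le H[v]-\delta\|v\|_\infty^{m+3/2},\qquad|v_1|\le|v| .$$

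Repeat the operation on $v_1$. Because $H\ge0$, the successive remainders $v_k$ tend to zero uniformly. Hence $H_\epsilon[v]\ge-\epsilon\int v_k^{m+2}\to0$. With (12), this gives $H[v]\ge\delta\int e_0(v)$.

*Step 4.* Each monomial of $F_c-H$ contains $c$ and does not contain $v^{(m)}$. For any $\epsilon>0$ it is bounded by $\epsilon e_0+C_\epsilon\sum_{j<m}|c|^{m-j}|v^{(j)}|^2$. Interpolation gives $F_c\ge\delta\int e_0-Cc^m\int v^2$. Now use the first inequality in (13) and interpolate again. ∎

**Lemma 2.** *The action extends to a continuous polynomial on $u_*+X$, with derivative $E[u]\in X^*$, and $S\ge\delta\|v\|^2-C$. Moreover, $S$ is the sum of a weakly continuous functional and a quadratic form $Q[v]$ equivalent to $\|v\|^2$.*

*Proof.* Write $S=\int E[u_*]v+S_2$, where $S_2$ contains the terms of degree at least two in $v$. The quadratic terms are bounded on $X$. By (11), the higher terms are bounded and have uniformly small tails on bounded sets, so they are weakly continuous.

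Let $v\in C_c^\infty$, and divide $\{|x|>A\}$ into intervals of integer length $K$. In each, choose the unit subinterval with the least $\int e_\Lambda(v)$, and cut $v$ there with a fixed smooth cutoff. This changes $S_2$ by at most $CK^{-1}\int e_\Lambda(v)$.

On each outer piece $\tilde v$, the function $u_*$ is nearly a constant $c$ with $|c|\approx\Lambda$. Thus $S_2[\tilde v]=F_c[\tilde v]+o(1)\int e_\Lambda(\tilde v)$ as $A\to\infty$. On the central piece, $S_2$ differs from $H$ by terms of lower weight on a bounded interval. Choose $K$ large and then $A$ large. Lemma 1 gives
$$S_2\ge\delta\|v\|^2-C,$$
and the constant $C$ can be dropped if $v=0$ on $[-A-K,A+K]$.

Consequently the quadratic part $S^{(2)}$ is coercive on functions vanishing on that interval. Take $\chi_1^2+\chi_2^2=1$, with $\chi_1\in C_c^\infty$ and $\chi_2$ smooth and zero on that interval. Then
$$Q[v]=\tfrac12\gamma_m\int\big((\chi_1v)^{(m)}\big)^2+S^{(2)}[\chi_2v]$$
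has the required properties. ∎

Thus $S$ is weakly lower semicontinuous and attains its minimum. Put $\mathcal A[u]=S[u]-\min S$.

### 3.2 The spectral invariant

Let $k=\sqrt{-u_*/6-\lambda}$ with $\operatorname{Re}k>0$, and put $G_0=1/(2k)$. A dot denotes $\partial_\lambda$.

**Lemma 3.** *Uniformly for bounded $\|v\|$ and for $\lambda$ in compact subsets of $\mathbb C\setminus\mathbb R$,*
$$|G-G_0|+|\dot G|\le C\Lambda^{-5/4},\qquad\|G'\|\le C .$$
*Also, $G$ depends continuously on $u$ in the uniform norm.*

*Proof.* Let $|\phi'|\le\epsilon\Lambda^{-1/2}$ with $\epsilon$ small. Multiply $(L-\lambda)\psi$ by $e^{2\phi}\bar\psi$, integrate, and take the imaginary part. Then multiply by $\Lambda^{-1}e^{2\phi}\bar\psi$ and take the real part. Using only $|u|\le C\Lambda$, we obtain
$$\|e^\phi\psi\|_2+\|e^\phi\Lambda^{-1/2}\psi'\|_2\le C\|e^\phi(L-\lambda)\psi\|_2 .\tag{14}$$
Every power of $\Lambda$ is comparable to such a weight $e^\phi$. So (14) applies to polynomially bounded solutions, and the Weyl solutions decay faster than any power.

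Fix $y$ and put $\Gamma(x)=e^{-k(y)|x-y|}/(2k(y))$. Then $(L-\lambda)\Gamma=\delta_y+V\Gamma$, where $V=(u_*(y)-u(x))/6$. We have $|k|\approx\Lambda^{1/2}$ and $\operatorname{Re}k\ge\delta\Lambda^{-1/2}$, and (11) gives $|v|\le C\Lambda^{-3/4}$. Therefore
$$\|\Gamma\|_2\le C\Lambda(y)^{-1/4},\qquad\|V\Gamma\|_2\le C\Lambda(y)^{-1}.$$
It follows that $\|G(\cdot,y)\|_2\le C\Lambda(y)^{-1/4}$, and then that $|G-G_0|=|\int G(y,x)V\Gamma\,dx|\le C\Lambda(y)^{-5/4}$. Cauchy's estimate bounds $\dot G$, and the resolvent identity gives the continuity in $u$.

By (3) and interpolation, $G'$ is polynomially bounded, and
$$\big(-D^2-\tfrac23u-4\lambda\big)(G-G_0)'=\tfrac13v'G+\tfrac13u_*'(G-G_0)+G_0'''+\tfrac23vG_0' .$$
The right side is bounded in $\Lambda^{-m/2}L^2$. Estimate (14) holds for this operator too. It bounds $\Lambda^{(m-j)/2}G^{(j+1)}$ in $L^2$ for $j=0,1$.

For $2\le j\le m$, differentiate $G'''=-(\frac23u+4\lambda)G'-\frac13u'G$ and use induction. The required bounds are $|u^{(i)}|\le C\Lambda^{1+i/2}$ for $i<m$, and $|G|\le C\Lambda^{-1/2}$ in the term $u^{(j-1)}G$. ∎

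So (4) makes sense as a pairing of $X^*$ with $X$. It is holomorphic in $\lambda$ and continuous in $u$.

**Proposition 3.** *For fixed $\lambda$, the functional $M[u](\lambda)$ is weakly continuous, with variational derivative $\frac16\dot G(x,\lambda)$. For $\lambda,\mu$ in the upper half-plane,*
$$\int G'(x,\lambda)\dot G(x,\mu)\,dx=0,\qquad\int G'(x,\lambda)\dot G(x,\bar\mu)\,dx=\frac1{2(\lambda-\bar\mu)^2}.\tag{15}$$

*Proof.* The operator $J$ is skew-symmetric. By (3), modulo total derivatives,
$$G\,DP_{k+1}=G\,JP_k\equiv zG\,DP_k\equiv\dots\equiv0 .$$
Hence $-EG'\equiv G$.

Let $v\in C_c^\infty$, and let $G_*$ correspond to $u_*$. Then $G-G_*$ and its derivatives decay rapidly, so the boundary terms cancel and
$$M[u]-M[u_*]=\int(G-G_*)\,dx.$$
The resolvent identity now gives, with $u_s=(1-s)u_0+su_1$,
$$M[u_1]-M[u_0]=\frac16\int_0^1\!\!\int(u_1-u_0)\,\dot G[u_s]\,dx\,ds .\tag{16}$$
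This extends to $u_*+X$ by continuity. The space $X$ embeds compactly in $L^1(\Lambda^{-5/4}dx)$, so $M$ is weakly continuous.

For two nonreal parameters $\lambda,\mu$, equation (3) gives
$$-4(\lambda-\mu)G_\mu G_\lambda'=D\big(G_\lambda G_\mu''+G_\mu G_\lambda''-G_\lambda'G_\mu'+(\tfrac23u+4\mu)G_\lambda G_\mu\big).$$
By Lemma 3 and (11), the bracket tends to $-1$ at $+\infty$. At $-\infty$ it tends to $-1$ if $\lambda,\mu$ lie in the same half-plane, and to $+1$ otherwise. So $\int G_\mu G'_\lambda$ equals $0$ or $1/(2(\lambda-\mu))$ respectively. Differentiating in $\mu$ gives (15). ∎

### 3.3 The action identity

Put $\beta=12/\pi$. The reproducing kernel of $\mathcal B$ is $K_\mu(\lambda)=-1/(\pi(\lambda-\bar\mu)^2)$.

**Lemma 4.** *Every $u\in u_*+X$ satisfies $M[u]\in\mathcal B$ and $\beta\|M[u]\|_{\mathcal B}^2\le\mathcal A[u]$. For each $\Psi\in\mathcal B$ there is a $u$ with $M[u]=\Psi$ and $\mathcal A[u]=\beta\|\Psi\|_{\mathcal B}^2$.*

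*Proof.* First let $\Psi=\sum c_jK_{\mu_j}$ be a finite sum, and put $N[u]=\operatorname{Re}\sum\bar c_jM[u](\mu_j)$. This functional is bounded on sublevel sets of $\mathcal A$.

Given $T>0$, choose $\Theta\in C^1$ with $\Theta'\ge1$ and $\Theta(a)=a$ on $[0,T]$. Let it grow so fast that $N=o(\Theta(\mathcal A))$ as $\mathcal A\to\infty$. By Lemma 2 and Proposition 3, the maximum
$$\Phi(s)=\max_u\big(2\beta sN[u]-\Theta(\mathcal A[u])\big),\qquad0\le s\le1,$$
is attained. A maximizer satisfies
$$\Theta'(\mathcal A)\,E[u]=\tfrac16\beta s\sum_j\big(\bar c_j\dot G(x,\mu_j)+c_j\dot G(x,\bar\mu_j)\big).\tag{17}$$
Pair this with $-G'(x,\lambda)$. By (15), $\Theta'(\mathcal A)M[u]=s\Psi$.

The function $\Phi$ is convex, $\Phi(0)=0$, and $2\beta N[u]=2\beta s\|\Psi\|_{\mathcal B}^2/\Theta'(\mathcal A)$ is a subgradient at $s$. Integrating gives $\Phi(1)\le\beta\|\Psi\|_{\mathcal B}^2$. Since $T$ was arbitrary,
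$$2\beta N[u]-\beta\|\Psi\|_{\mathcal B}^2\le\mathcal A[u]\qquad\text{for all }u\text{ and all finite sums }\Psi.$$
The first assertion follows from the Riesz representation theorem.

We now know that $N=O(\mathcal A^{1/2})$, so we may take $\Theta(a)=a$ throughout. The same calculation gives $\Phi(1)=\beta\|\Psi\|_{\mathcal B}^2$. A maximizer at $s=1$ then has $M[u]=\Psi$ and $\mathcal A[u]=\beta\|\Psi\|_{\mathcal B}^2$.

For general $\Psi$, approximate by finite sums and take a weak limit $u$ of the maximizers. Then $M[u]=\Psi$ and $\mathcal A[u]\le\beta\|\Psi\|_{\mathcal B}^2$. The first assertion gives equality. ∎

**Lemma 5.** *The map $M$ is injective on $u_*+X$.*

*Proof. Step 1: a half-line determinant.* Fix $x_0$, and let $L^D$ be the Dirichlet operator on $(x_0,\infty)$. Its eigenvalues grow at least like a power of their index.

For large $\kappa$, test $(L^D+\kappa)\psi=F$ with $(\Lambda+\kappa)\psi$. This bounds $\|(\Lambda+\kappa)\psi\|_2$ and $\|(\Lambda+\kappa)^{1/2}\psi'\|_2$ by $C\|F\|_2$. Hence $|\psi|^2\le C(\Lambda+\kappa)^{-3/2}\|F\|_2^2$. In trace norm, therefore,
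$$\|(L_1^D+\kappa)^{-1}-(L_2^D+\kappa)^{-1}\|_1\le C\int_{x_0}^\infty\frac{|u_1-u_2|\,dx}{(\Lambda+\kappa)^{3/2}}\le\frac{C\|u_1-u_2\|}\kappa .$$
By density of $C_c^\infty$, the left side is $o(1/\kappa)$.

Define $d$ by $d'/d=\operatorname{tr}\big((L_*^D-\lambda)^{-1}-(L^D-\lambda)^{-1}\big)$, normalized to 1 at a point far out on the negative axis. The resolvent identity gives $d^{\pm1}=|\lambda|^{o(1)}$ on every nonreal ray.

Let $\phi_*$ be the canonical product of the eigenvalues of $L_*^D$, and put $\phi=d\phi_*$. Then $\phi$ is real entire, has simple zeros at the eigenvalues of $L^D$, and depends continuously on $u$. A high derivative of $\phi'/\phi$ agrees with that of the corresponding canonical product, so $\phi$ has finite order.

*Step 2: the spectral measure.* Let $\rho$ be the measure of the Herglotz function $G(x_0,\lambda)$. Put $a=\exp\int_i^\lambda(M[u_*]-M[u])\,d\lambda$. We claim that on the real axis
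$$d\rho=\mathrm{const}\cdot\phi^2|a|^{-2}W_*\,d\lambda,\tag{18}$$
where the constant is positive and $W_*$ is positive, continuous and independent of $u$.

Let $\psi_*$ be the real entire Weyl solution of $L_*$ at $+\infty$ with $\psi_*(x_0)=\phi_*$. By the Liouville–Green theorem [21], the Weyl solution $\chi_*$ at $-\infty$ extends continuously to real $\lambda$, with $\operatorname{Im}(\chi_*\overline{\chi_*'})\ne0$.

For $v\in C_c^\infty$, take solutions $\psi,\chi$ for $L$ that agree with these near $+\infty$ and $-\infty$ respectively. Let $W=\psi\chi'-\psi'\chi$. The first variations of $\log\psi(x_0)$ and $\log W$ with respect to the potential are the diagonal Green functions of $L^D$ and $L$ (the Jost–Pais formulas). With (16), this shows that $\psi(x_0)$ is a constant multiple of $\phi$, and that $W/W[u_*]$ is a constant multiple of $a$. For real $\lambda$,
$$\operatorname{Im}G=\psi^2\operatorname{Im}(\chi\overline{\chi'})/|W|^2 .$$
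The factor $\operatorname{Im}(\chi\overline{\chi'})$ is independent of $x$, hence of $v$. This proves (18) for such $v$.

Now approximate a general $v$ in $X$ by $v_j\in C_c^\infty$. By Lemma 4, the functions $\log a_j$ have bounded Dirichlet integrals, and they converge pointwise. Their boundary values therefore converge in $L^2_{\rm loc}$.

The Lebedev–Milin inequality [22] in the disc states that $\|\exp\sum_{k\ge1} c_k\zeta^k\|_{H^2}^2\le\exp\sum k|c_k|^2$. After a conformal map, it bounds $|a_j|^{-2}$ in $L^2_{\rm loc}$. Hence $|a_j|^{-2}\to|a|^{-2}$ in $L^1_{\rm loc}$. Since $\rho_j\to\rho\ne0$ vaguely, the constants converge to a positive limit, and (18) follows.

*Step 3: comparison.* Suppose $M[u_1]=M[u_2]$, and write $G_j=G[u_j](x_0,\lambda)$. After rescaling the $\phi_j$, we have $d\rho_j=\phi_j^2\,\varpi\,d\lambda$ with the same $\varpi\in L^1_{\rm loc}$. Consider
$$P=G_1\phi_2/\phi_1-G_2\phi_1/\phi_2 .$$
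For a bounded open interval $I$, the function
$$\tilde G_j=G_j-\phi_j^2\int_I\frac{\varpi(s)\,ds}{s-\lambda}$$
is holomorphic across $I$. It vanishes at the zeros of $\phi_j$ in $I$. Indeed, the half-line Weyl function has a pole at such a point, so $G_j\to0$ under vertical approach. Replacing $G_j$ by $\tilde G_j$ does not change $P$. Hence $P$ is entire.

The entire function $\phi_1\phi_2P$ is bounded by $\exp(C(1+|\lambda|)^C)/|\operatorname{Im}\lambda|$. By subharmonicity it has finite order, and so does $P$. On each nonreal ray, $G_j\sim1/(2\sqrt{-\lambda})$ and $(\phi_1/\phi_2)^{\pm1}=|\lambda|^{o(1)}$, so $P\to0$. The Phragmén–Lindelöf principle gives $P\equiv0$.

Thus $G_1/G_2=(\phi_1/\phi_2)^2$ is meromorphic. It takes no negative value: on the real axis it is a square, and off the axis it is a ratio of Herglotz functions. By Picard's theorem it is constant, and the asymptotics make the constant 1. As $x_0$ was arbitrary, (3) gives $u_1=u_2$. ∎

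**Theorem 2.** *The map $M:u_*+X\to\mathcal B$ is a homeomorphism, and (5) holds for every $u$. The inverse map, viewed as $(t,\Psi)\mapsto v$, is jointly continuous.*

*Proof.* Lemmas 4 and 5 give the bijection and (5). If $u_j\to u$, then $M[u_j]\to M[u]$ pointwise, and the norms converge by (5). So the convergence is strong in $\mathcal B$.

Conversely, let $(t_j,\Psi_j)\to(t,\Psi)$. The corresponding $v_j$ are bounded by (5) and Lemma 2. By (16) and injectivity, they converge weakly to the $v$ corresponding to $(t,\Psi)$. The polynomial $S$, and hence its minimum, depends continuously on $t$. So (5) and Lemma 2 give $Q[v_j]\to Q[v]$, and the convergence is strong. ∎

### 3.4 Evolution in time

**Theorem 3.** *Each initial value in $u_*(\cdot,0)+X$ determines a unique global solution of finite action. Along this solution $M$ is constant.*

*Proof.* First let $v(\cdot,0)\in C_c^\infty$. We use the theorem of Bondareva and Shubin [23]. It applies to smooth data having termwise differentiable expansions at $\pm\infty$ in powers of $|x|$ with top exponent $\sigma<1$. It provides a global smooth solution with $\partial_t^i\partial_x^ju=O(|x|^{\sigma-j})$, locally uniformly in $t$. Here $\sigma=1/(m+1)$.

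For large $|x|$,
$$v_t=-(u_*v+v^2/2)'-v'''-u_*'''.$$
Repeated integration in $t$ gives $v=O(|x|^{\sigma-3})$, with the corresponding bounds on derivatives. So $u$ has finite action, and $E[u]$ and its derivatives are $O(1/|x|)$.

Both $E$ and $G$ satisfy $\psi_t=-\psi'''-u\psi'$. For $x-tu$ this is a direct check. For $P_m$ it holds because $\int h_m$ is conserved. For $G$, write $u_t=-(J+4\lambda D)(u-12\lambda)$ and use the identity [16]
$$\int G(x,y)^2\,(J+4\lambda D)\psi(y)\,dy=2(\psi G'-\psi'G),$$
in which the integrations by parts are justified by (14). Consequently
$$(EG')_t=D\big(E'G''-E''G'-EG'''-uEG'\big).$$
The bracket is $O(\Lambda/|x|)$, so $M$ is conserved.

For general data, approximate and apply Theorem 2. The solutions converge in $X$, locally uniformly in $t$, to a solution with constant $M$.

Finally, the difference $\psi$ of two solutions of finite action satisfies
$$\frac d{dt}\int\psi^2=-\frac12\int(u_1+u_2)'\,\psi^2 .$$
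The derivatives $u_j'$ are bounded by (11), so Gronwall's inequality gives uniqueness. ∎

### 3.5 Statement

To observe a solution near a point $(x_0,t)$, put $\Lambda_0=|t|^{1/m}+|x_0|^{1/(m+1)}$ and
$$p(y)=\Lambda_0^{-1}u(x_0+\Lambda_0^{-1/2}y,t),\qquad \xi=\frac{x_0}{\Lambda_0^{m+1}},\qquad\eta=\frac t{\Lambda_0^m},\qquad\varepsilon=\Lambda_0^{-m-3/2}.$$
In these variables $E[u]=\Lambda_0^{m+1}\big(\xi+\varepsilon y-\eta p+\gamma_mP_m(p)\big)$.

**Theorem 4.** *Let $n\ge1$.*

**(a) Classification.** *The map $M$ is a bijection from the solutions of (1) of finite action onto $\mathcal B$. The excess action $\mathcal A$ is conserved and is given by (5). Whenever $DE[u]\in X$, the derivative of $M$ along the symmetry (2) is $M_\tau=\frac16\partial_\lambda M$.*

**(b) Exact invariance.** *Exactly one solution $U$ of finite action is invariant under (2), namely the one with $M=0$. At each time it is the unique minimizer and the unique critical point of $S$.*

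**(c) Asymptotic invariance.** *Every solution of finite action satisfies, for all $(x_0,t)$ with $\Lambda_0\ge1$,*
$$\big\|\xi+\varepsilon y-\eta p+\gamma_mP_m(p)\big\|_{H^{-m}(-1,1)}\le C\varepsilon^{1/2},$$
*where $C$ depends only on $n$ and $\mathcal A$.*

**(d) The G-P first term.** *Let $\Lambda_0\to\infty$ and $(\xi,\eta)\to(\xi_0,\eta_0)$, where the limit is not on the soliton edge $\{\eta>0,\ \xi=\xi^+\eta^{1+1/m}\}$. Then for every solution of finite action and every $K$,*
$$\inf_{\theta\in\mathbb R}\big\|p-\varphi_{\xi_0,\eta_0}(\cdot+\theta)\big\|_{C^{m-1}[-K,K]}\to0 .$$
*Thus the first term is the hodograph cnoidal wave (7) in the zone $t>0$, $\xi^-<x\,t^{-1-1/m}<\xi^+$, and the external solution outside it.*

*Proof.* **(a)** Apply Theorems 2 and 3. By Proposition 3,
$$M_\tau=\tfrac16\int DE\,\dot G=-\tfrac16\int E\,\dot G'=\tfrac16\dot M .$$

**(b)** If $DE=0$, then $E$ is a constant belonging to $X^*$. Since $\int\Lambda^{-m}=\infty$, this constant is zero, and so $M=0$. Conversely, $M=0$ implies by (5) that $u$ minimizes $S$ at each time, so $E=0$.

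**(c)** Write $\tilde\ell=\ell_{\xi+\varepsilon y,\eta}$. No perturbation can lower $S$ by more than $\mathcal A$. After scaling, this says that for all compactly supported $\phi\in H^m$,
$$\int\big(\tilde\ell(p+\phi)-\tilde\ell(p)\big)dy\ge-\varepsilon\mathcal A .\tag{19}$$

Fix $|y_0|\le1/\varepsilon$ and put $I_k=\int_{|y-y_0|<k}e_0(p)\,dy$. Let $\chi$ equal 1 for $|y-y_0|\le k$ and vanish for $|y-y_0|\ge k+1$. Use (19) with $\phi=-\chi p$, and apply Lemma 1 to $\chi p$. Young's inequality absorbs the terms $\eta p^2$ and $(\xi+\varepsilon y)p$, and we obtain
$$I_k\le C(I_{k+1}-I_k)+C(\mathcal A+k^3).$$
Hence $I_k\le\vartheta I_{k+1}+\mathcal A+k^3$ with a fixed $\vartheta<1$. For fixed $(x_0,t)$ the sequence $I_k$ grows at most polynomially. Iteration therefore gives
$$\|p\|_{H^m(y_0-1,\,y_0+1)}\le C(\mathcal A),\qquad|y_0|\le1/\varepsilon.\tag{20}$$

Now take $\phi=\pm\varepsilon^{1/2}\psi$ in (19), with $\psi$ a unit vector of $H_0^m(-1,1)$. By (20), the terms of degree at least two in $\phi$ are $O(\varepsilon)$. So the first variation in the direction $\psi$ is $O(\varepsilon^{1/2})$, which is (c).

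**(d)** By (20), every sequence of the functions $p$ has a subsequence converging weakly in $H^m_{\rm loc}$ and strongly in $C^{m-1}_{\rm loc}$. The limit is bounded in $H^m$ on unit intervals.

The integrand in (19) is affine in $p^{(m)}$, so (19) passes to the limit. The Euler–Lagrange equation then bounds all derivatives of the limit, which is therefore a ground state for $(\xi_0,\eta_0)$. Sections 2.2 and 2.3 supply an admissible function, and Theorem 1 identifies the limit. ∎

*Remark 1.* The solution $U$ is the pole-free solution of [9,10]. That solution satisfies $E[u]=0$ and $v=o(\Lambda)$. Interpolation in the differential equation gives $v^{(j)}=o(\Lambda^{1+j/2})$. Test $E[u]-E[u_*]$ with $\zeta^2v$, where $\zeta=\chi_2e^{-\epsilon\sqrt{1+x^2}}$ and $\chi_2$ is supported far from the origin. Coercivity of $S^{(2)}$ bounds $\|\zeta v\|$ uniformly for small $\epsilon$. So $v\in X$, and (b) applies.

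*Remark 2.* Many other solutions become invariant once nonlocal terms are added to (2). If $M[u]=\sum c_jK_{\mu_j}$, then (17) and Lemma 5 give, at all times,
$$E[u]=\frac4\pi\operatorname{Re}\sum_j\bar c_j\,\dot G(x,\mu_j).$$
The $x$-derivative of the right side is a nonlocal symmetry of KdV. By Theorem 2, these solutions are dense among the solutions of finite action.

## 4 Simplest examples

### 4.1 KdV equation, $n=1$

Here $\gamma_2=18/5$ and
$$\ell_{x,t}=\tfrac95u_{xx}^2-3uu_x^2+\tfrac14u^4-\tfrac12tu^2+xu .$$
With $s=z-b$, formula (9) reads $\Pi=3(c^2+2cs+\frac65s^2)$. Its minimum is $c^2/2$, so $c_+=\sqrt2$.

The mean of $\Pi$ over $[0,s]$ with weight $\sqrt s$ is $3(c^2+\frac65cs+\frac{18}{35}s^2)$. Its minimum is $\frac9{10}c^2$, so $c_-=-\sqrt{10}/3$. Hence
$$\xi^-=-\sqrt2,\qquad\xi^+=\sqrt{10}/27 .$$
These are the classical edges [1,5], and they agree with [11] after rescaling. The residual in Theorem 4(c) is $O(|t|^{-7/8})$, uniformly in $x_0$.

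### 4.2 Burgers equation

For $v_t+vv_x=v_{xx}$, the counterpart of $M$ can be seen directly. Put $v=-2V_x/V$ with
$$V=\int_{-\infty}^\infty\exp\Big(-\frac{s^{m+2}}{2m+4}+\frac{ts^2}4-\frac{xs}2\Big)\varpi(s)\,ds,$$
where $\varpi$ is smooth, positive and equal to 1 for large $|s|$. The analogue of (2), considered in [8] for $m=2,4$, is
$$v_\tau=D\big[(xV+2tV_x-2^{m+1}D^{m+1}V)/V\big].$$
Integration by parts turns it into $\varpi_\tau=-\varpi'$.

So the weight $\varpi$ is conserved in $t$ and translated by the symmetry. The only invariant member of the family is $\varpi\equiv1$, the solution exhibited in [8]. Parts (a) and (b) of Theorem 4 are the KdV form of this picture.

## References

[1] A. V. Gurevich and L. P. Pitaevskii, Sov. Phys. JETP 38 (1974) 291.

[2] G. B. Whitham, Proc. Roy. Soc. A 283 (1965) 238.

[3] S. P. Tsarev, Sov. Math. Dokl. 31 (1985) 488.

[4] I. M. Krichever, Funct. Anal. Appl. 22 (1988) 200.

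[5] G. V. Potemin, Usp. Mat. Nauk 43 (1988) 211.

[6] F.-R. Tian, Comm. Pure Appl. Math. 46 (1993) 1093.

[7] B. I. Suleimanov, JETP Lett. 58 (1993) 849.

[8] V. R. Kudashev, KdV shock-like waves as invariant solutions of KdV equation symmetries, arXiv preprint (1994).

[9] T. Claeys and M. Vanlessen, Nonlinearity 20 (2007) 1163; arXiv:math-ph/0604046.

[10] T. Claeys, Physica D 241 (2012) 2226; arXiv:1107.0214.

[11] T. Claeys, J. Phys. A 43 (2010) 434012; arXiv:1001.2213.

[12] B. Dubrovin, Comm. Math. Phys. 267 (2006) 117; T. Claeys and T. Grava, Comm. Math. Phys. 286 (2009) 979.

[13] B. L. Golinskii and I. A. Ibragimov, Math. USSR Izv. 5 (1971) 421.

[14] R. Killip and B. Simon, Ann. of Math. 158 (2003) 253.

[15] A. Its and V. Sukhanov, Inverse Problems 32 (2016) 055003; M. Cafasso, T. Claeys and G. Ruzza, Comm. Math. Phys. 386 (2021) 1107.

[16] R. Killip and M. Vişan, Ann. of Math. 190 (2019) 249.

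[17] P. D. Lax and C. D. Levermore, Comm. Pure Appl. Math. 36 (1983) 253; P. Deift, S. Venakides and X. Zhou, Int. Math. Res. Notices (1997) 285.

[18] P. D. Lax, Comm. Pure Appl. Math. 28 (1975) 141; J. P. Albert and N. V. Nguyen, arXiv:2101.10574.

[19] J. Eckhardt and G. Teschl, Trans. Amer. Math. Soc. 365 (2013) 1923.

[20] V. A. Marchenko, Sturm–Liouville Operators and Applications (Birkhäuser, Basel, 1986).

[21] F. W. J. Olver, Asymptotics and Special Functions (Academic Press, New York, 1974), Ch. 6.

[22] P. L. Duren, Univalent Functions (Springer, New York, 1983), Ch. 5.

[23] I. N. Bondareva and M. A. Shubin, Soviet Math. Dokl. 26 (1982) 716; summarized in T. Kappeler, P. Perry, M. Shubin and P. Topalov, J. Geom. Anal. 18 (2008) 443, Appendix B; arXiv:math/0601237.
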